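\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\A{\mathcal A}\def\B{\mathcal B}\def\E{\mathcal E}
\def\HH{\mathcal H}\def\LL{\mathcal L}\def\R{\mathcal R}
\def\T{\mathcal T}\def\W{\mathcal W}\def\Sch{\mathscr S}
\def\ii{\mathrm i}\def\Sect{\mathrm{Sect}}
\def\cS{\mathsf S}\def\cR{\mathsf R}\def\cB{\mathsf{BIP}}
\def\cH{\mathsf H^\infty}\def\cP{\mathsf P}
\def\Res{\mathrm{Res}}\def\Ext{\mathrm{Ext}}
\let\le\leqslant \let\ge\geqslant

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{A characterization of the generalized diffusion operators\\ which generate analytic semigroups in $L^p$-spaces}
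\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labbas, Maingot and Thorel showed that five fourth order operators on $L^p(a,b;X)$, with an operator coefficient $A$, generate analytic semigroups when $X$ is a UMD space and $-A$ has bounded imaginary powers of angle less than $\pi/4$. We give a necessary and sufficient condition for generation, valid for every closed operator $A$ in every Banach space. In UMD spaces we also characterize maximal regularity, bounded imaginary powers and the bounded $H^\infty$-calculus. Finally, we determine the spectrum and obtain exponential stability.
\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{model}
\partial_t v=-\Delta^2v+k\Delta v+f,\qquad k\in\RR,
\end{equation}
models the dispersal of a population subject to both local and distant interactions, see \cite{CM}. Suppose that it is set in a cylinder $(a,b)\times\mathcal O$, and replace the Laplacian of the cross-section $\mathcal O$ by a closed linear operator $A$ in a complex Banach space $X$. This leads to the following operators in $\E:=L^p(a,b;X)$, for $i=1,\dots,5$:
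\[
\left\{\begin{array}{rcl}
D(\A_i)&=&\{u\in W^{4,p}(a,b;X)\cap L^p(a,b;D(A^2)):u''\in L^p(a,b;D(A)),\ \text{(BCi)}\},\\[1mm]
\A_iu&=&-u^{(4)}-(2A-k)u''-(A^2-kA)u.
\end{array}\right.
\]
The boundary conditions, imposed at $a$ and at $b$, are
\[
\begin{array}{lll}
\text{(BC1)}\ \ u=u''=0,\quad&\text{(BC2)}\ \ u'=u''+Au=0,\quad&\text{(BC3)}\ \ u=u'=0,\\[1mm]
\text{(BC4)}\ \ u'=u''=0,&\text{(BC5)}\ \ u=u''+Au=0.
\end{array}
\]
Since $\A_5=\A_1$, the proofs need only cover $i\le4$.

The main theorem of Labbas, Maingot and Thorel \cite[Theorem 4.2]{LMT} states that $\A_i$ generates an analytic $C_0$-semigroup if $1<p<\infty$ and
\begin{equation}\label{old}
X\text{ is UMD},\quad \{0\}\cup[k,+\infty)\subset\rho(A),\quad -A\in\mathrm{BIP}(X,\theta_A),\quad\theta_A<\pi/4.
\end{equation}
Under the same hypotheses, with $\theta_A<\pi/2$, Thorel \cite{Th} later proved that a translate of $-\A_i$ has bounded imaginary powers, and deduced maximal regularity when $\theta_A<\pi/4$. To our knowledge this is the strongest earlier result on these operators. For related stationary fourth order problems in UMD spaces, Favini and Yakubov \cite{FY1,FY2} gave sufficient conditions for Fredholmness and unique solvability, using $\R$-boundedness.

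We replace the sufficient conditions of \cite{LMT,Th} by equivalences.
\begin{enumerate}
\item For arbitrary $X$ and $A$, the operator $\A_i$ generates an analytic $C_0$-semigroup \emph{if and only if} $A$ is densely defined, a translate of $-A$ is sectorial of angle less than $\pi/4$, and the second order inequality $\|Au\|_p\le C(\|u''+Au\|_p+\|u\|_p)$ holds on the line (Theorem~\ref{Tgen}). This inequality is automatic in Hilbert spaces, and it is a condition on the resolvent of $A$ in UMD spaces. Without it, the closure of $\A_i$ is still a generator, even for $p=1$.
\item In UMD spaces, and up to translations, $-\A_i$ is $\R$-sectorial, has bounded imaginary powers, or has a bounded $H^\infty$-calculus \emph{if and only if} $-A$ has the same property with half the angle (Theorem~\ref{Tcalc}). One of these six implications is the result of \cite{Th}.
\item The spectrum of $\A_i$ is given by an exact formula (Theorem~\ref{Tspec}). If $-A$ and $k-A$ are invertible and sectorial of angle $\theta<\pi/2$, then the closure of $-\A_i$ is invertible and sectorial of angle $2\theta$, with no translation (Theorem~\ref{Tsector}). For $i=3,4$, the results of \cite{LMT,Th} involve an unspecified translation, and \cite{LMT} obtains the invertibility of $\A_i$ only for $\theta=0$.
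\end{enumerate}

Several of our tools are classical. Dunford integrals of scalar Green functions go back to Grisvard \cite{Gr} and Da Prato and Grisvard \cite{DPG}. Splitting a resolvent into a whole-space part and a boundary part controlled by Hilbert's inequality is standard for elliptic problems \cite{Se,DHP}, and operator-valued multipliers are already applied to $\A_i$ in \cite{Th}. Oscillating test functions are Agmon's device \cite{Ag}. Lemma~\ref{Lline} is a variant of results on operator sums by Kalton and Weis \cite{KW} and Le Merdy \cite{LM}. What makes the equivalences possible is that the boundary part can be estimated in operator norm, in any Banach space, using only the sectoriality of $-A$. No result of \cite{LMT,Th} is used.

Section~\ref{S2} collects notation and known facts. Section~\ref{S3} treats the stationary equation. Section~\ref{S4} contains the characterizations and their proofs. Section~\ref{S5} gives examples and returns to \eqref{model}.

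\section{Definitions and prerequisites}\label{S2}

We write $\ii$ for the imaginary unit, $\|\cdot\|_p$ for $L^p$-norms and $\Sch(Y)$ for the $Y$-valued Schwartz functions on $\RR$. The space $D(A^n)$ has the complete norm $\sum_{j\le n}\|A^jy\|$. For $I=(a,b)$ or $I=\RR$, put
\[
\W(I)=W^{4,p}(I;X)\cap W^{2,p}(I;D(A))\cap L^p(I;D(A^2)),\qquad \W=\W(a,b).
\]
Then $D(\A_i)$ is the closed subspace of $\W$ defined by (BCi).

\subsection{$\R$-boundedness and Fourier multipliers}

Let $(\epsilon_n)$ be independent random signs on a probability space with measure $\mathbb P$. A set $\tau\subset\LL(Y)$ is \emph{$\R$-bounded} if $\|\sum\epsilon_nT_ny_n\|_{L^p(\mathbb P;Y)}\le C\|\sum\epsilon_ny_n\|_{L^p(\mathbb P;Y)}$ for all finite families $T_n\in\tau$, $y_n\in Y$. This notion does not depend on $p\in[1,\infty)$, and it reduces to boundedness in Hilbert spaces. It is preserved by sums, products and multiplication by bounded scalars (Kahane's contraction principle). We use the following facts, all of which can be found in \cite[Chapters 5 and 8]{HNVW}. Here $1<p<\infty$.
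\begin{itemize}
\item[(R1)] If $N$ has $\R$-bounded range, then $\{\int hN\,d\mu:\|h\|_{L^1(\mu)}\le1\}$ is $\R$-bounded.
\item[(R2)] If $\int\|N\|\,d\mu<\infty$, then $\{\int hN\,d\mu:\|h\|_\infty\le1\}$ is $\R$-bounded.
\item[(R3)] A bounded holomorphic function on a sector, continuous up to the two open boundary rays and $\R$-bounded on them, has $\R$-bounded range.
\item[(M1)] \cite{We,SW} If $Y$ is UMD, $m\in C^d(\RR^d\setminus\{0\};\LL(Y))$ and $\{|\xi|^{|\gamma|}\partial^\gamma m(\xi):\xi\ne0,\ \gamma\in\{0,1\}^d\}$ has $\R$-bound $M$, then $m$ is a multiplier of $L^p(\RR^d;Y)$ of norm at most $CM$.
\item[(M2)] \cite{CP} For any Banach space $Y$, the values of a multiplier of $L^p(\RR;Y)$ at its points of continuity form an $\R$-bounded set.
\end{itemize}

\subsection{Classes of sectorial operators}

Let $S_\alpha=\{z\neq0:|\arg z|<\alpha\}$ for $0<\alpha<\pi$, and $S_0=(0,+\infty)$. For $\alpha>0$,
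\begin{equation}\label{geom}
\lambda\notin S_\alpha,\ t\ge0\quad\Longrightarrow\quad\lambda-t\notin S_\alpha,\quad|\lambda-t|\ge\sin(\alpha/2)\,(|\lambda|+t).
\end{equation}
A closed operator $T$ belongs to $\Sect(\theta)$ if $\sigma(T)\subset\overline{S_\theta}$ and $\lambda(\lambda-T)^{-1}$ is bounded outside $\overline{S_\alpha}$ for each $\alpha\in(\theta,\pi)$. Invertible means that $0\in\rho(T)$.

Let $T\in\Sect(\theta)$ be densely defined and invertible, and let $\theta<\alpha<\psi<\pi$. We denote by $\HH(S_\psi)$ the set of $f\in H^\infty(S_\psi)$ which are $O(|\lambda|^{-\eta})$ at infinity for some $\eta>0$. For such $f$,
\[
f(T)=\frac1{2\pi\ii}\int_{\partial S_\alpha}f(\lambda)(\lambda-T)^{-1}d\lambda .
\]
Boundaries are always positively oriented. For $f\in H^\infty(S_\psi)$, the operator $f(T)$ is closed and its domain contains $D(T)$, see \cite{Ha}. Consequently, if $\varrho_n\in\HH(S_\psi)$ and $\varrho_n(T)\to I$ strongly, then
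\begin{equation}\label{conv}
\|f(T)\|\le\sup_n\|(f\varrho_n)(T)\|\le C\|f(T)\|,
\end{equation}
where unbounded operators have norm $+\infty$. We consider three properties \emph{at angle $\psi$}:
\[
\begin{array}{ll}
\cR:&\{\lambda(\lambda-T)^{-1}:\lambda\notin S_\psi\}\text{ is $\R$-bounded};\\[1mm]
\cB:&\|T^{\ii\tau}\|\le Ce^{\psi|\tau|}\text{ for all }\tau\in\RR;\\[1mm]
\cH:&\|f(T)\|\le C\|f\|_\infty\text{ for all }f\in H^\infty(S_\psi).
\end{array}
\]
If $T+\omega$ is also invertible and in $\Sect(\theta)$, the difference of the two resolvents is integrable on $\partial S_\alpha$. By (R2) and \eqref{conv}, each property then passes from $T$ to $T+\omega$, at any larger angle.

\begin{Def}
Let $0<\vartheta\le\pi$. We write $T\in\cS(\vartheta)$ if $T$ is densely defined and $T+\omega$ is invertible and in $\Sect(\theta)$, for some $\omega\in\RR$ and some $\theta<\vartheta$. For $\cP\in\{\cR,\cB,\cH\}$, we write $T\in\cP(\vartheta)$ if, in addition, $T+\omega$ has property $\cP$ at some angle $\psi\in(\theta,\vartheta)$.
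\end{Def}

By \eqref{geom}, a closed densely defined $T$ is in $\cS(\vartheta)$ if and only if, for some $\alpha\in(0,\vartheta)$, $\lambda(\lambda-T)^{-1}$ exists and is bounded for large $\lambda\notin S_\alpha$. Moreover, $-T$ generates an analytic $C_0$-semigroup if and only if $T\in\cS(\pi/2)$.

Such a generator in $Y$ has \emph{maximal regularity} if $v'+Tv=f$, $v(0)=0$, has a solution in $W^{1,q}(0,1;Y)\cap L^q(0,1;D(T))$ for each $f\in L^q(0,1;Y)$. This is independent of $q\in(1,\infty)$ and of the bounded interval, and it extends to $(0,+\infty)$ if the semigroup is exponentially stable \cite{Do}. In UMD spaces, maximal regularity is equivalent to $T\in\cR(\pi/2)$ by \cite{We}, and by \cite{CP}
\begin{equation}\label{incl}
\cH(\vartheta)\subset\cB(\vartheta)\subset\cR(\vartheta).
\end{equation}

\subsection{Prerequisites}

\begin{Def}
Let $1<p<\infty$. The operator $A$ has the \emph{elliptic regularity property} if
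\begin{equation}\tag{ER}\label{ER}
\|Au\|_p\le C\big(\|u''+Au\|_p+\|u\|_p\big),\qquad u\in\Sch(D(A)).
\end{equation}
\end{Def}

The next lemma is essentially known; for its first part, compare Arendt and Bu \cite{AB}.

\begin{Lem}\label{LER}
Let $T=\omega-A$ be densely defined, invertible and sectorial.
\begin{enumerate}
\item \eqref{ER} implies that $\{t(t+T)^{-1}:t>0\}$ is $\R$-bounded. The converse holds if $X$ is UMD.
\item \eqref{ER} holds if $-\sqrt T$ has maximal regularity.
\item \eqref{ER} does not depend on $p\in(1,\infty)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $u\mapsto-u''+Tu$ is a bijection of $\Sch(D(A))$ onto $\Sch(X)$. Its inverse is the convolution with the integrable kernel $\frac12T^{-1/2}e^{-|x|\sqrt T}$. Hence \eqref{ER} holds if and only if $m(\xi)=\xi^2(\xi^2+T)^{-1}$ is a multiplier of $L^p(\RR;X)$. As $\xi m'=2m-2m^2$, statement 1 follows from (M2) and (M1). The kernel of $I-m$ is $\frac12\sqrt Te^{-|x|\sqrt T}$. It is the half-sum of the maximal regularity kernel of $-\sqrt T$ and of its reflection, which gives 2. Its derivative is $O(x^{-2})$ in norm, so 3 follows from the extrapolation theorem of \cite{BCP}.
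\end{proof}

Under the assumption of this lemma, $Ay=(t-A)^{-1}(tAy-A^2y)$ gives $\|Ay\|\le Ct\|y\|+Ct^{-1}\|A^2y\|$ for large $t$. Together with the usual inequalities for intermediate derivatives, this yields, for every $\eta>0$,
\begin{equation}\label{interp}
\|u\|_{W^{3,p}(\RR;X)}+\|u\|_{W^{1,p}(\RR;D(A))}\le\eta\|u\|_{\W(\RR)}+C_\eta\|u\|_p .
\end{equation}
Finally, set $d(x)=\min(x-a,b-x)$. Hilbert's inequality, applied on the two halves of $(a,b)$, shows that
\begin{equation}\label{hilbert}
\text{the kernel }\ \frac1{d(x)+d(y)}\ \text{ defines a bounded operator on }L^p(a,b),\quad1<p<\infty.
\end{equation}

\section{The stationary fourth order problem}\label{S3}

It is convenient to set
\[
B=\frac k2-A,\qquad \B_i=-\A_i+\frac{k^2}4,\qquad\text{so that}\qquad\B_iu=u^{(4)}-2Bu''+B^2u.
\]
Replacing $B$ by a number $z\in\CC$ gives the expression $\ell_zu=u^{(4)}-2zu''+z^2u$. Let $\beta_zu$ be the vector of the four values, at $a$ and $b$, of
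\[
(u,u''),\qquad\big(u',\,u''+(\tfrac k2-z)u\big),\qquad(u,u'),\qquad(u',u''),
\]
for $i=1,2,3,4$ respectively. Let $\Sigma_i(z)$ be the set of $\lambda\in\CC$ such that $\ell_zu=\lambda u$, $\beta_zu=0$ has a nonzero scalar solution, and let $\Sigma_5=\Sigma_1$.

\subsection{Assumption and main results}

In this section $X$ is any complex Banach space, and we assume only that
\begin{equation}\tag{H}\label{H}
T:=\omega-A\ \text{ is densely defined, invertible and in }\Sect(\theta),\quad\omega\in\RR,\quad0\le\theta<\pi/2.
\end{equation}

\begin{Th}\label{Tspec}
Assume \eqref{H} and let $1\le p<\infty$. Then $\B_i$ is densely defined and closable, and
\[
\sigma(\overline{\B_i})=\bigcup_{z\in\sigma(B)}\Sigma_i(z).
\]
For each $\alpha\in(\theta,\pi/2)$ there are $\lambda_0,C>0$ such that every $\lambda\notin S_{2\alpha}$ with $|\lambda|\ge\lambda_0$ lies in $\rho(\overline{\B_i})$, with $\|(\overline{\B_i}-\lambda)^{-1}\|\le C/|\lambda|$.
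\end{Th}

\begin{Th}\label{Tclosed}
Assume \eqref{H} and let $1<p<\infty$. Then $\B_i$ is closed if and only if \eqref{ER} holds.
\end{Th}

We fix $\theta<\varphi<\alpha<\pi/2$ and put $\Omega_R=S_\varphi\cup\{|z|<R\}$. By \eqref{H}, there is $R_0>0$ such that
\begin{equation}\label{resB}
z\in\rho(B)\quad\text{and}\quad\|(z-B)^{-1}\|\le C/|z|\qquad\text{for all }z\notin\Omega_{R_0}.
\end{equation}

\subsection{Preliminary results}

Consider the problem with scalar coefficients
\begin{equation}\label{scalar}
\ell_zu-\lambda u=f\in\E,\qquad\beta_zu=g\in X^4 .
\end{equation}
Apply $\beta_z$ to the fundamental system of $\ell_z-\lambda$ normalized at $a$. The resulting determinant $\Delta(z,\lambda)$ is entire, and it vanishes exactly when $\lambda\in\Sigma_i(z)$. If $\Delta(z,\lambda)\ne0$, variation of constants shows that \eqref{scalar} has a unique solution
\[
u=G(z,\lambda)f+\Pi(z,\lambda)g\in W^{4,p}(a,b;X).
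\]
The operators $G$ and $\Pi$ have scalar kernels, and they depend holomorphically on $(z,\lambda)$ as operators into $W^{4,p}(a,b;X)$. If $\Delta(z,\lambda)=0$ and $X=\CC$, then $\ell_z-\lambda$ maps $\ker\beta_z$ onto a proper closed subspace of $L^p(a,b)$, by the Fredholm alternative.

Let $s^2=\lambda$ and put, with principal square roots,
\[
l=\sqrt{z-s},\qquad m=\sqrt{z+s},\qquad\kappa=(|z|+|s|)^{1/2}.
\]
Thus $\ell_z-\lambda=(\partial^2-l^2)(\partial^2-m^2)$ and $|l|,|m|\le\kappa$. We call $(z,\lambda)$ \emph{admissible} if one of the following holds, where $\varepsilon=\frac12\sin\alpha$:
\[
\text{(a)}\ \ z\in\overline{S_\varphi}\ \text{ and }\ |s|\le\varepsilon|z|;\qquad\qquad
\text{(b)}\ \ \lambda\notin S_{2\alpha}\ \text{ and }\ z\in\overline{\Omega_{\varepsilon|s|}}.
\]

\begin{Lem}\label{Ladm}
There is $\delta>0$ such that $\operatorname{Re}l\ge2\delta\kappa$ and $\operatorname{Re}m\ge2\delta\kappa$ for all admissible pairs.
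\end{Lem}

\begin{proof}
By homogeneity and compactness, it suffices to exclude $z\pm s=-t\le0$ when $\kappa=1$. If $z\in\overline{S_\varphi}$, this equality gives $\mp s=z+t\in\overline{S_\varphi}$ and $|s|\ge|z|$, so that $s\neq0$. This contradicts both (a) and (b). In the remaining case, $\lambda\notin S_{2\alpha}$ and $|z|\le\varepsilon|s|$. Then $|\operatorname{Im}s|\ge|s|\sin\alpha>|z|$, so $z\pm s$ is not real.
\end{proof}

\begin{Lem}\label{Lgreen}
There is $\kappa_0\ge1$ such that $\Delta(z,\lambda)\neq0$ for all admissible pairs with $\kappa\ge\kappa_0$. For these pairs, the kernel of $G(z,\lambda)$ is $F(x-y)+K(x,y)$, where $F$ has Fourier transform $((\xi^2+z)^2-\lambda)^{-1}$, and
\begin{align}
|F^{(j)}(x)|&\le C\kappa^{j-3}e^{-\delta\kappa|x|},&&0\le j\le3,\label{estF}\\
|\partial_x^jK(x,y)|&\le C\kappa^{j-3}e^{-\delta\kappa(d(x)+d(y))},&&0\le j\le4,\label{estK}\\
\|\partial_x^jG(z,\lambda)\|_{\LL(\E)}&\le C\kappa^{j-4},\qquad\|\Pi(z,\lambda)\|_{\LL(X^4,\E)}\le C,&&0\le j\le4.\label{estG}
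\end{align}
\end{Lem}

\begin{proof}
We use two solutions of the homogeneous equation which stay independent when $l=m$:
\[
e_1(t)=e^{-mt},\qquad e_2(t)=\kappa\int_0^te^{-l(t-\tau)-m\tau}\,d\tau .
\]
We have $e_1'=-me_1$, $e_2'=\kappa e_1-le_2$ and $|e_2(t)|\le\kappa te^{-2\delta\kappa t}$ for $t\ge0$. Hence $|e_n^{(j)}(t)|\le C\kappa^je^{-\delta\kappa t}$ for $t\ge0$ and $j\le4$. The function $F$ is the convolution of $e^{-l|x|}/(2l)$ and $e^{-m|x|}/(2m)$, that is,
\[
F(x)=\frac{e_1(|x|)+m\kappa^{-1}e_2(|x|)}{2lm(l+m)} .
\]
It is of class $C^2$, and \eqref{estF} follows from Lemma~\ref{Ladm}.

Let $\phi_1,\dots,\phi_4$ be the functions $e_1(x-a)$, $e_2(x-a)$, $e_1(b-x)$, $e_2(b-x)$. Define $\tilde\beta_z$ by dividing each component of $\beta_z$ of order $j$ by $\kappa^j$, and let $N$ be the matrix with columns $\tilde\beta_z\phi_n$. For $\kappa\ge1$ its entries are bounded, and its off-diagonal $2\times2$ blocks are $O(e^{-\delta\kappa(b-a)})$. Its diagonal blocks coincide up to the signs of the rows. Since
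\[
(e_1,e_1',e_1'')(0)=(1,-m,m^2),\qquad(e_2,e_2',e_2'')(0)=\kappa\,(0,1,-l-m),\qquad l^2+m^2=2z,
\]
the determinant of the first block equals, for $i=1,2,3,4$ respectively,
\[
-\frac{l+m}\kappa,\qquad\frac{(l+m)^2-k}{2\kappa^2},\qquad1,\qquad\frac{lm}{\kappa^2}.
\]
By Lemma~\ref{Ladm}, these numbers are bounded away from $0$ for large $\kappa$. So $N^{-1}$ exists and is uniformly bounded for $\kappa\ge\kappa_0$. In particular, the $\phi_n$ form a fundamental system, $\Delta(z,\lambda)\ne0$, and $\Pi$ is bounded as stated. Moreover,
\[
K(x,y)=-\sum_{n=1}^4\phi_n(x)\big(N^{-1}\tilde\beta_zF(\cdot-y)\big)_n .
\]
By \eqref{estF}, $|\tilde\beta_zF(\cdot-y)|\le C\kappa^{-3}e^{-\delta\kappa d(y)}$, which gives \eqref{estK}. Schur's test gives \eqref{estG} for $j\le3$, and the differential equation gives it for $j=4$.
\end{proof}

\subsection{Proof of Theorem \ref{Tspec}}

The domain of $\B_i$ contains $C_c^\infty(a,b)\otimes D(A^2)$, which is dense in $\E$.

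Let $\lambda\notin\bigcup_{z\in\sigma(B)}\Sigma_i(z)$. Write $G(z)=G(z,\lambda)$ and $Z=\{z:\Delta(z,\lambda)=0\}$, so that $Z\subset\rho(B)$. By Lemma~\ref{Lgreen} in case (a), $Z\cap\overline{S_\varphi}$ is bounded; in particular $Z$ is discrete. Choose $R\ge R_0$ such that $Z\cap\partial\Omega_R=\emptyset$. Around the finitely many points of $Z\cap\Omega_R$, remove from $\Omega_R$ disjoint closed discs contained in $\Omega_R\cap\rho(B)$. Call the remaining domain $\Omega$ and its boundary $\Gamma$. By \eqref{resB} and \eqref{estG}, we may define
\begin{equation}\label{defR}
R_\lambda=\frac1{2\pi\ii}\int_\Gamma G(z)(z-B)^{-1}dz\in\LL(\E).
\end{equation}
Fix $z_0\notin\overline{\Omega_R}$. The operator $J=(z_0-B)^{-1}$ commutes with $R_\lambda$.

\emph{Step 1: existence.} Let $g\in\E$ and $u=R_\lambda Jg$. By Cauchy's theorem in $\Omega$, we have $\int_\Gamma z^n(z_0-z)^{-1}G(z)\,dz=0$ for $n=0,1$. The resolvent identity, the relation $B(z-B)^{-1}=z(z-B)^{-1}-I$ and the closedness of $B$ therefore give, successively,
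\[
B^nu=\frac1{2\pi\ii}\int_\Gamma\frac{z^n}{z_0-z}\,G(z)(z-B)^{-1}g\,dz,\qquad n=0,1,2.
\]
By \eqref{estG}, the integrand is $O(|z|^{-2})$ in $W^{4-2n,p}(a,b;X)$. Thus $u\in\W$, and derivatives and boundary values can be computed under the integral sign. It follows that $u\in D(\B_i)$ and
\[
(\B_i-\lambda)u=\frac1{2\pi\ii}\int_\Gamma\frac{(z-B)^{-1}g}{z_0-z}\,dz=Jg .
\]

\emph{Step 2: uniqueness.} Let $u\in D(\B_i)$ satisfy $\B_iu=\lambda u$. For $z\in\rho(B)$, the function $w(z)=(z-B)^{-1}u$ has the same properties. Hence
\[
(\ell_z-\lambda)w(z)=(\ell_z-\B_i)w(z)=-2u''+(z+B)u,\qquad\beta_zw(z)=g_0,
\]
where $g_0=(0,-u(a),0,-u(b))$ if $i=2$, and $g_0=0$ otherwise. So, on $\rho(B)\setminus Z$,
\[
w(z)=G(z)\big(-2u''+zu+Bu\big)+\Pi(z,\lambda)g_0 .
\]
The right-hand side is holomorphic on $\CC\setminus Z\supset\sigma(B)$. Thus $w$ extends to an entire $\E$-valued function. It is bounded on $S_\varphi$ by \eqref{estG}, and it is $O(1/|z|)$ outside $\Omega_{R_0}$ by \eqref{resB}. By Liouville's theorem $w=0$, hence $u=0$.

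\emph{Step 3: the closure.} Let $u\in D(\B_i)$ and $f=(\B_i-\lambda)u$. Then $(\B_i-\lambda)Ju=Jf$, and Steps 1 and 2 give $Ju=R_\lambda Jf$, that is, $u=R_\lambda f$. Also $R_\lambda$ is injective, since $Jg=(\B_i-\lambda)JR_\lambda g$. So $\B_i-\lambda$ is a restriction of $R_\lambda^{-1}$, and its range contains the dense subspace $J\E$. Therefore $\B_i$ is closable and $R_\lambda=(\overline{\B_i}-\lambda)^{-1}$.

\emph{Step 4: large $\lambda$.} Take $\lambda_0\ge\max(\kappa_0^4,R_0^2/\varepsilon^2)$, and let $\lambda\notin S_{2\alpha}$ with $|\lambda|\ge\lambda_0$. For $R=\varepsilon|\lambda|^{1/2}$, Lemma~\ref{Lgreen} in case (b) shows that $\Delta(\cdot,\lambda)$ has no zero in $\overline{\Omega_R}\supset\sigma(B)$. So the previous steps apply to $\lambda$, with $\Gamma=\Gamma_\lambda:=\partial\Omega_R$. On this contour, $|z|\le\kappa^2\le C|z|$. Hence
\[
\|R_\lambda\|\le C\int_{\Gamma_\lambda}|z|^{-3}|dz|\le C/|\lambda| .
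\]

\emph{Step 5: the reverse inclusion.} Let $z\in\sigma(B)$ and $\lambda\in\Sigma_i(z)$. Suppose first that some $y^*\in X^*\setminus\{0\}$ vanishes on the range of $B-z$. For $u\in D(\B_i)$ we then have $\beta_z(y^*u)=0$ and $y^*(\B_i-\lambda)u=(\ell_z-\lambda)y^*u$. By the Fredholm alternative, $\B_i-\lambda$ does not have dense range.

Otherwise, there are unit vectors $y_n\in D(B)$ with $(B-z)y_n\to0$. Replace $y_n$ by $(z_1-z)^2(z_1-B)^{-2}y_n$, where $z_1\in\rho(B)$. Then $y_n\in D(B^3)$, $\|y_n\|\to1$, and $\tilde y_n:=(B-z)y_n\to0$ in $D(B^2)$. Let $\phi\ne0$ solve $\ell_z\phi=\lambda\phi$, $\beta_z\phi=0$. If $i=2$, let $\chi$ be a polynomial with $\chi=\chi'=0$ and $\chi''=\phi$ at $a$ and $b$; otherwise let $\chi=0$. Then $u_n=\phi y_n+\chi\tilde y_n\in D(\B_i)$, $\|u_n\|_p\to\|\phi\|_p$, and
\[
(\B_i-\lambda)u_n=-2\phi''\tilde y_n+\phi\,(B+z)\tilde y_n+\big((\partial^2-B)^2-\lambda\big)(\chi\tilde y_n)\longrightarrow0 .
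\]
In both cases $\lambda\in\sigma(\overline{\B_i})$.\qed

\subsection{Representation formula}

We denote by $\Ext$ the extension by zero from $(a,b)$ to $\RR$, and by $\Res$ the restriction to $(a,b)$.

\begin{Lem}\label{Lrep}
Let $1<p<\infty$, $\lambda\notin S_{2\alpha}$ and $|\lambda|\ge\lambda_0$. Then $R_\lambda=\Res\,\mathbf F_\lambda\,\Ext+\mathbf K_\lambda$, where:
\begin{enumerate}
\item $\mathbf F_\lambda$ is the multiplier of $L^p(\RR;X)$ with symbol $((\xi^2+B)^2-\lambda)^{-1}$, and $\|\mathbf F_\lambda\|\le C/|\lambda|$;
\item $\mathbf K_\lambda$ has an $\LL(X)$-valued kernel such that, with $h=d(x)+d(y)$,
\[
\|K_\lambda(x,y)\|\le C|\lambda|^{-3/4}e^{-\delta|\lambda|^{1/4}h};
\]
\item $\mathbf K_\lambda\in\LL(\E,\W)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Insert the kernel $F+K$ in \eqref{defR}, with $\Gamma=\Gamma_\lambda$. By \eqref{estF}, the first term gives a convolution kernel whose norm in $L^1(\RR;\LL(X))$ is at most $C/|\lambda|$. Its Fourier transform is
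\[
\frac1{2\pi\ii}\int_{\Gamma_\lambda}\frac{(z-B)^{-1}}{(\xi^2+z)^2-\lambda}\,dz=(\xi^2+B-s)^{-1}(\xi^2+B+s)^{-1},
\]
because the poles $-\xi^2\pm s$ lie outside $\overline{\Omega_{\varepsilon|s|}}$ by Lemma~\ref{Ladm}. This proves 1. Statement 2 follows from \eqref{estK}, since $\kappa\ge|\lambda|^{1/4}$ and $\int_{\Gamma_\lambda}|z|^{-5/2}|dz|\le C|\lambda|^{-3/4}$.

For $x,y\in(a,b)$, the function $z\mapsto\partial_x^jK(x,y)$ is holomorphic near $\overline{\Omega_{\varepsilon|s|}}$ and decays there faster than any power. As in Step 1 above, applying $B$ amounts to multiplying the integrand by $z$. So, for $2n+j\le4$,
\[
\|B^n\partial_x^jK_\lambda(x,y)\|\le C\int_{\Gamma_\lambda}|z|^{1/2}e^{-\delta|z|^{1/2}h}\,\frac{|dz|}{|z|}\le\frac Ch .
\]
Since $h\ge d(x)$, we may differentiate $\mathbf K_\lambda f$ under the integral sign in $(a,b)$, and \eqref{hilbert} gives 3.
\end{proof}

\subsection{Proof of Theorem \ref{Tclosed}}

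Let $\Lambda=-\partial^2+B$. We show that both properties are equivalent to
\begin{equation}\label{E4}
\|u\|_{\W(\RR)}\le C\big(\|\Lambda^2u\|_p+\|u\|_p\big),\qquad u\in\Sch(D(A^2)).
\end{equation}
Fix $\lambda=s^2=-\lambda_0$. By Fourier transformation and \eqref{resB}, $\Lambda\pm s$ is a bijection of $\Sch(D(A^{n+1}))$ onto $\Sch(D(A^n))$ for $n=0,1$. On $\Sch(X)$, the inverse of $\Lambda^2-\lambda$ is $\mathbf F_\lambda$. As $\mathbf F_\lambda$ is bounded on $L^p(\RR;X)$, \eqref{E4} is equivalent to
\begin{equation}\label{E4b}
\|u\|_{\W(\RR)}\le C\|(\Lambda^2-\lambda)u\|_p,\qquad u\in\Sch(D(A^2)).
\end{equation}

Assume \eqref{ER}, that is, $\|v''\|_p+\|Av\|_p\le C(\|\Lambda v\|_p+\|v\|_p)$. Apply it to $v=u''$, to $v=Au$, and then to $v=\Lambda u$. This gives
\[
\|u^{(4)}\|_p+\|Au''\|_p+\|A^2u\|_p\le C\big(\|\Lambda^2u\|_p+\|u''\|_p+\|Au\|_p+\|u\|_p\big),
\]
and \eqref{E4} follows from \eqref{interp}. Conversely, assume \eqref{E4b}. Write $v\in\Sch(D(A))$ as $v=(\Lambda+s)u$. Then $\|Av\|_p\le C\|u\|_{\W(\RR)}\le C\|(\Lambda-s)v\|_p$, which gives \eqref{ER}.

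Assume \eqref{E4b} again. By density, $\mathbf F_\lambda$ is bounded from $L^p(\RR;X)$ to $\W(\RR)$. By Lemma~\ref{Lrep}, $R_\lambda\in\LL(\E,\W)$. It maps the dense subspace $J\E$ into the closed subspace $D(\B_i)$ of $\W$. Hence $D(\overline{\B_i})=R_\lambda\E\subset D(\B_i)$, and $\B_i$ is closed.

Finally, suppose that $\B_i$ is closed. By the open mapping theorem, \eqref{E4} holds for functions compactly supported in $(a,b)$, hence in any translate of $(a,b)$. Choose $\chi\in C_c^\infty(a,b)$ whose translates $\chi_n$ by $n(b-a)/2$, $n\in\mathbb Z$, sum to $1$. Apply \eqref{E4} to each $\chi_nu$ and add the $p$-th powers. Leibniz' formula gives
\[
\|u\|_{\W(\RR)}\le C\big(\|\Lambda^2u\|_p+\|u\|_{W^{3,p}(\RR;X)}+\|u\|_{W^{1,p}(\RR;D(A))}\big),
\]
and \eqref{interp} yields \eqref{E4}.\qed

\section{The parabolic problem}\label{S4}

\subsection{Main results and remarks}

Here $X$ is any complex Banach space, $A$ is any closed operator in $X$, $k\in\RR$ and $i\in\{1,\dots,5\}$. Unless stated otherwise, $1<p<\infty$.

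\begin{Th}\label{Tgen}
The following statements are equivalent:
\begin{enumerate}
\item $\A_i$ generates an analytic $C_0$-semigroup in $L^p(a,b;X)$;
\item $-A\in\cS(\pi/4)$ and \eqref{ER} holds.
\end{enumerate}
More generally, for $0<\vartheta\le\pi/2$, we have $-\A_i\in\cS(2\vartheta)$ if and only if $-A\in\cS(\vartheta)$ and \eqref{ER} holds. If we assume only that $-A\in\cS(\pi/4)$, then $\overline{\A_i}$ generates an analytic $C_0$-semigroup for every $p\in[1,\infty)$.
\end{Th}

Combining this with Lemma~\ref{LER} gives at once:

\begin{Cor}\label{Cgen}
Whether $\A_i$ generates an analytic $C_0$-semigroup does not depend on $i$, $k$, $a$, $b$ or $p\in(1,\infty)$. If $X$ is UMD, it does so if and only if \eqref{H} holds with $\theta<\pi/4$ and $\{t(t+\omega-A)^{-1}:t>0\}$ is $\R$-bounded. If $X$ is a Hilbert space, it does so if and only if $-A\in\cS(\pi/4)$.
\end{Cor}

\begin{Th}\label{Tcalc}
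Let $X$ be a UMD space, $0<\vartheta\le\pi/2$ and $\cP\in\{\cR,\cB,\cH\}$. Then
\[
-\A_i\in\cP(2\vartheta)\iff-A\in\cP(\vartheta).
\]
In particular, $\A_i$ generates an analytic $C_0$-semigroup with maximal regularity if and only if $-A\in\cR(\pi/4)$.
\end{Th}

\begin{Th}\label{Tsector}
Let $1\le p<\infty$ and $0\le\theta<\pi/2$. Suppose that $A$ is densely defined, and that $-A$ and $k-A$ are invertible and in $\Sect(\theta)$. Then $-\overline{\A_i}$ is invertible and in $\Sect(2\theta)$. If $\theta<\pi/4$, the semigroup generated by $\overline{\A_i}$ is bounded analytic of angle $\pi/2-2\theta$ and exponentially stable.
\end{Th}

\begin{Rem}\hfill
\begin{enumerate}
\item By \eqref{incl}, hypotheses \eqref{old} imply those of Corollary~\ref{Cgen}. Section~\ref{S5} shows that neither the UMD property nor bounded imaginary powers are necessary.
\item In Theorem~\ref{Tsector}, the assumption on $k-A$ is automatic if $k\ge0$. If $k<0$, it cannot be replaced by $[k,+\infty)\subset\rho(A)$. Indeed, take $X=\CC$, $A=-\zeta$ with $\zeta\in S_\theta\setminus\RR$, and $k=-2\operatorname{Re}\zeta-2\pi^2/(b-a)^2$. Then $\sin\big(\pi\frac{x-a}{b-a}\big)$ is an eigenfunction of $-\A_1$, with eigenvalue $-k^2/4-(\operatorname{Im}\zeta)^2$. So a condition of this kind is also needed for the translation by $k^2/4$ in \cite[Proposition 4.1]{LMT}.
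\item For $i=2$, the resolvent formula in \cite[Section 4.3]{LMT} corresponds to a boundary operator $u''+P_\lambda u$ which depends on the spectral parameter. Section~\ref{S3} treats the condition $u''+Au=0$ itself.
\end{enumerate}
\end{Rem}

\subsection{Study of the resolvent set of $A$}

\begin{Prop}\label{Pnec}
Let $0<\vartheta\le\pi/2$. If $-\A_i\in\cS(2\vartheta)$, then $-A\in\cS(\vartheta)$.
\end{Prop}

\begin{proof}
Since $D(\A_i)\subset L^p(a,b;\overline{D(A)})$ is dense in $\E$, the operator $A$ is densely defined. There are $\nu\in\RR$ and $\alpha\in(0,\vartheta)$ such that $L_\lambda:=\B_i+\nu-\lambda$ is bijective for all $\lambda\notin S_{2\alpha}$, and
\begin{equation}\label{apriori}
|\lambda|\,\|u\|_p+\|u\|_\W\le C\|L_\lambda u\|_p,\qquad u\in D(\B_i).
\end{equation}
Here the bound on $\|u\|_\W$ comes from the open mapping theorem applied to $L_0$. For such $\lambda$ and for $\xi\ge1$, put
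\[
P=(\xi^2+B)^2-\lambda:D(A^2)\to X,\qquad|y|_\xi=\xi^4\|y\|+\xi^2\|By\|+\|B^2y\| .
\]
We show that $P$ is bijective for large $\xi$. All constants below are independent of $\lambda$ and $\xi$.

For $\eta\in C_c^\infty(a,b)$ and $u\in\W$, integration by parts gives
\begin{equation}\label{ipp}
\Big|\int_a^b\eta(x)e^{-\ii\xi x}u(x)\,dx\Big|_\xi\le C_\eta\|u\|_\W .
\end{equation}
Fix a real $\chi\in C_c^\infty(a,b)$ with $\int\chi^2=1$. Set $\chi_\xi(x)=\chi(x)e^{\ii\xi x}$ and $\Phi u=\int_a^b\overline{\chi_\xi}\,u\,dx$, so that $\Phi(\chi_\xi y)=y$. For $y\in D(A^2)$ and $u\in D(\B_i)$, we have
\begin{equation}\label{comm}
\|L_\lambda(\chi_\xi y)-\chi_\xi Py\|_p\le\frac C\xi|y|_\xi,\qquad\|\Phi L_\lambda u-P\Phi u\|\le\frac C\xi\|u\|_\W .
\end{equation}
The first inequality follows from Leibniz' formula. For the second, move all derivatives onto $\overline{\chi_\xi}$. The difference is then a sum of terms $\xi^jB^n\int\eta e^{-\ii\xi x}u\,dx$ with $2n+j\le3$ and fixed $\eta\in C_c^\infty(a,b)$, to which \eqref{ipp} applies.

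Taking $u=\chi_\xi y$ in \eqref{apriori} and \eqref{ipp}, and using \eqref{comm}, we get $|\lambda|\|y\|+|y|_\xi\le C\|Py\|+C\xi^{-1}|y|_\xi$. So there is $\xi_0$ such that
\begin{equation}\label{lower}
|\lambda|\,\|y\|+|y|_\xi\le C\|Py\|,\qquad\xi\ge\xi_0 .
\end{equation}
Next, define $Q:X\to D(A^2)$ by $Qy=\Phi L_\lambda^{-1}(\chi_\xi y)$. By \eqref{comm} and \eqref{apriori}, $\|I-PQ\|\le C/\xi$. After increasing $\xi_0$, $P$ is thus bijective for $\xi\ge\xi_0$.

Let $s^2=\lambda$. Then $P$ is the product of $\xi^2+B-s$ and $\xi^2+B+s$ in either order, and the kernels of these factors lie in $D(A^2)$. So $\xi^2+B-s:D(A)\to X$ is bijective, with inverse $(\xi^2+B+s)P^{-1}$. Since $|s|\xi^2\le|\lambda|+\xi^4$, \eqref{lower} gives
\begin{equation}\label{resxi}
\|(\xi^2+B-s)^{-1}\|\le C\xi^{-2},\qquad\xi\ge\xi_0,\quad s^2\notin S_{2\alpha}.
\end{equation}
Fix $\alpha'\in(\alpha,\vartheta)$, and let $z=|z|e^{\pm\ii\gamma}$ with $\alpha'\le\gamma\le\pi$. Then $z=s-\xi^2$, where
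\[
s=|z|\frac{\sin\gamma}{\sin\alpha}\,e^{\pm\ii\alpha},\qquad\xi^2=|z|\frac{\sin(\gamma-\alpha)}{\sin\alpha}\ge c|z|,\quad c>0 .
\]
By \eqref{resxi}, $z\in\rho(B)$ and $\|(z-B)^{-1}\|\le C/|z|$ for large $z\notin S_{\alpha'}$. Hence $B$ and $-A$ belong to $\cS(\vartheta)$.
\end{proof}

\subsection{Norm estimates}\label{Snorm}

In this subsection we assume \eqref{H} and fix angles
\[
\theta<\varphi_0<\varphi<\alpha<\psi<\psi'<\pi/2 .
\]
Write $B=T+c_0$, with $c_0=k/2-\omega$. We take the same $\lambda_0$ for all $i$, so large that
\begin{equation}\label{mu}
\mu_\pm:=\pm s-c_0\notin S_\varphi\ \text{ and }\ |\mu_\pm|\ge|s|/2\qquad\text{whenever }s^2\notin S_{2\alpha},\ |s|^2\ge\lambda_0 .
\end{equation}
Let $q(w)=\nu+(w+c_0)^2$ and $\T_i=\overline{\B_i}+\nu$. We choose $\nu>0$ so large that $q(\overline{S_\varphi})\subset S_{\varphi+\alpha}$ and that $|\lambda-\nu|\ge\lambda_0$ for all $\lambda\notin S_{2\alpha}$. For these $\lambda$, we have $(\lambda-\T_i)^{-1}=-R_{\lambda-\nu}$, with norm at most $C/(1+|\lambda|)$ by \eqref{geom}.

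For $f\in H^\infty(S_{2\psi})$, set $\tilde f(w)=f(w^2)$. The map $f\mapsto\tilde f$ is an isometry onto $H^\infty(S_\psi)$. Our aim is to compare $f(\T_i)$ with $\tilde f(T)$. Let $\HH_1=\{f\in\HH(S_{2\psi}):\|f\|_\infty\le1\}$.

\begin{Lem}\label{Lcomp}
For $f\in\HH(S_{2\psi})$, let $g=f\circ q\in\HH(S_\varphi)$.
\begin{enumerate}
\item We have $f(\T_i)=\Res\,M_f\,\Ext+N_{i,f}$, where $M_f$ is the multiplier with symbol $g(\xi^2+T)$, and $\{N_{i,f}:f\in\HH_1\}$ is $\R$-bounded.
\item The set $\{g(T)-\tilde f(T):f\in\HH_1\}$ is $\R$-bounded.
\item Let $\iota:X\to\E$ be the embedding as constant functions, and let $\mathrm{av}:\E\to X$ be the mean value. Then $\{\tilde f(T)-\mathrm{av}\,f(\T_i)\,\iota:f\in\HH_1\}$ is $\R$-bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Lemma~\ref{Lrep} gives the decomposition, with
\[
M_f=\frac{-1}{2\pi\ii}\int_{\partial S_{2\alpha}}f(\lambda)\mathbf F_{\lambda-\nu}\,d\lambda,\qquad N_{i,f}=\frac{-1}{2\pi\ii}\int_{\partial S_{2\alpha}}f(\lambda)\mathbf K_{\lambda-\nu}\,d\lambda .
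\]
The symbol of $-\mathbf F_{\lambda-\nu}$ is
\begin{equation}\label{symb}
\big(\lambda-q(\xi^2+T)\big)^{-1}=\frac1{2\pi\ii}\int_{\partial S_{\varphi_0}}\frac{(w-T)^{-1}}{\lambda-q(\xi^2+w)}\,dw .
\end{equation}
By the theorems of Fubini and Cauchy, the symbol of $M_f$ is $g(\xi^2+T)$. Next, Lemma~\ref{Lrep} and \eqref{geom} give, with $h=d(x)+d(y)$ and some $c>0$,
\[
\int_{\partial S_{2\alpha}}\|K_{\lambda-\nu}(x,y)\|\,|d\lambda|\le C\int_0^{+\infty}t^{-3/4}e^{-ct^{1/4}h}\,dt\le\frac Ch .
\]
Let $f_n\in\HH_1$ and $u_n\in\E$ be finite families. Minkowski's inequality and the contraction principle, applied to the scalars $f_n(\lambda)$, yield
\[
\Big\|\sum\epsilon_n(N_{i,f_n}u_n)(x)\Big\|_{L^p(\mathbb P;X)}\le C\int_a^b\Big\|\sum\epsilon_nu_n(y)\Big\|_{L^p(\mathbb P;X)}\frac{dy}{d(x)+d(y)} .
\]
We take the $L^p$-norm in $x$ and use \eqref{hilbert}.

2. For large $w\in S_\varphi$, the segment from $w^2$ to $q(w)$ lies in $S_{2\alpha}$ and has length $O(|w|)$. By Cauchy's inequalities, $|f'(\lambda)|\le C/|\lambda|$ on $S_{2\alpha}$. Hence $|g(w)-\tilde f(w)|\le C/(1+|w|)$ on $S_\varphi$. As $(1+|w|)^{-1}\|(w-T)^{-1}\|$ is integrable on $\partial S_{\varphi_0}$, (R2) applies.

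3. Constant functions satisfy (BC4), and $\T_4\,\iota y=\iota\,q(T)y$ for $y\in D(A^2)$. By \eqref{symb} with $\xi=0$, it follows that $f(\T_4)\iota=\iota\,g(T)$. Since $M_f$ does not depend on $i$,
\[
g(T)=\mathrm{av}\,\big(f(\T_i)-N_{i,f}+N_{4,f}\big)\,\iota ,
\]
and we conclude by statements 1 and 2.
\end{proof}

\begin{Lem}\label{Lline}
Suppose that $X$ is UMD and that $T$ has property $\cR$ at angle $\varphi_0$.
\begin{enumerate}
\item For $g\in\HH(S_\varphi)$, the multiplier $g(\xi^2+T)$ has norm at most $C(\|g(T)\|+\|g\|_\infty)$ on $L^p(\RR;X)$.
\item The set $\{\lambda\mathbf F_\lambda:\lambda\notin S_{2\alpha},\ |\lambda|\ge\lambda_0\}$ is $\R$-bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
1. For $t>0$, put
\begin{align*}
a_t(w)&=\frac w{t+w}\big(g(t+w)-g(w)\big)+\frac t{t+w}\big(g(t+w)-g(t)\big),\\
b_t(w)&=tg'(t+w)-\frac t{t+w}\,tg'(t).
\end{align*}
On $\overline{S_{\varphi_0}}\setminus\{0\}$, we have $|g^{(j)}(w)|\le C\|g\|_\infty|w|^{-j}$ for $j\le2$, and $|t+w|\ge\max(t,|w|)$. We apply the mean value inequality on $[t,t+w]$ if $|w|\le t$, and on $[w,w+t]$ otherwise. This gives
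\[
|a_t(w)|+|b_t(w)|\le C\|g\|_\infty\min\big(|w|/t,\;t/|w|\big).
\]
So $a_t$ and $b_t$ have norm at most $C\|g\|_\infty$ in $L^1(\partial S_{\varphi_0},|dw|/|w|)$. By (R1), the operators $a_t(T)$ and $b_t(T)$, $t>0$, have $\R$-bound at most $C\|g\|_\infty$. Now
\begin{align*}
g(t+T)&=g(T)\,T(t+T)^{-1}+g(t)\,t(t+T)^{-1}+a_t(T),\\
tg'(t+T)&=tg'(t)\,t(t+T)^{-1}+b_t(T).
\end{align*}
Both families thus have $\R$-bound at most $C(\|g(T)\|+\|g\|_\infty)$. We conclude by (M1), with $t=\xi^2$.

2. By \eqref{geom}, the operators $V=(|\mu|+\xi^2)(\mu-\xi^2-T)^{-1}$, for $\mu\notin\overline{S_{\varphi_0}}$ and $\xi\in\RR$, form an $\R$-bounded set. By (M1), the multipliers $U_\mu$ with symbols $\mu(\mu-\xi^2-T)^{-1}$ are uniformly bounded on $L^p(\RR;X)$. They depend holomorphically on $\mu$, since $U_\mu/\mu$ satisfies the resolvent identity.

Let $\sigma=e^{\pm\ii\varphi}$ and $m(\tau,\xi)=\sigma\tau^2(\sigma\tau^2-\xi^2-T)^{-1}$. For $\gamma\in\{0,1\}^2$, the operator $|(\tau,\xi)|^{|\gamma|}\partial^\gamma m$ is a polynomial in $V$, taken at $\mu=\sigma\tau^2$, with bounded scalar coefficients. By (M1), $m$ is a multiplier of $L^p(\RR^2;X)$. In other words, $\tau\mapsto U_{\sigma\tau^2}$ is a multiplier of $L^p(\RR;L^p(\RR;X))$. By (M2) and (R3), $\{U_\mu:\mu\notin S_\varphi,\ \mu\neq0\}$ is $\R$-bounded. Finally, with the notation \eqref{mu},
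\[
\lambda\mathbf F_\lambda=\frac{\lambda}{\mu_+\mu_-}\,U_{\mu_+}U_{\mu_-},\qquad\Big|\frac\lambda{\mu_+\mu_-}\Big|\le4 .\qedhere
\]
\end{proof}

\begin{Prop}\label{Pnorm}
For all $f\in H^\infty(S_{2\psi})$,
\begin{equation}\label{down}
\|\tilde f(T)\|\le C\big(\|f(\T_i)\|+\|f\|_\infty\big).
\end{equation}
Under the assumptions of Lemma~\ref{Lline}, we also have
\begin{equation}\label{up}
\|f(\T_i)\|\le C\big(\|\tilde f(T)\|+\|f\|_\infty\big).
\end{equation}
\end{Prop}

\begin{proof}
Let first $f\in\HH(S_{2\psi})$. Statement 3 of Lemma~\ref{Lcomp} gives \eqref{down}. Its statements 1 and 2, with statement 1 of Lemma~\ref{Lline}, give \eqref{up}. For general $f$, apply this to $f\varrho_n$, where $\varrho_n(\lambda)=n/(n+\lambda)$. The $\varrho_n$ are uniformly bounded on $S_{2\psi}$, and both $\varrho_n(\T_i)$ and $\tilde\varrho_n(T)=n(T-\ii\sqrt n)^{-1}(T+\ii\sqrt n)^{-1}$ tend strongly to $I$. We conclude by \eqref{conv}.
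\end{proof}

\subsection{Proof of Theorem \ref{Tgen}}

If $-A\in\cS(\vartheta)$, then \eqref{H} holds with some $\theta<\vartheta$. Theorem~\ref{Tspec} with $\alpha\in(\theta,\vartheta)$ gives $-\overline{\A_i}\in\cS(2\vartheta)$ for $1\le p<\infty$. If moreover $p>1$ and \eqref{ER} holds, then $\overline{\A_i}=\A_i$ by Theorem~\ref{Tclosed}.

Conversely, let $-\A_i\in\cS(2\vartheta)$. By Proposition~\ref{Pnec}, $-A\in\cS(\vartheta)$. Since $\A_i$ is closed, Theorem~\ref{Tclosed} gives \eqref{ER}. The statements on semigroups are the case $\vartheta=\pi/4$.\qed

\subsection{Proof of Theorem \ref{Tcalc}}

Let $-A\in\cP(\vartheta)$. By \eqref{incl}, $-A\in\cR(\vartheta)$, so $\A_i$ is closed by Lemma~\ref{LER} and Theorem~\ref{Tclosed}. Choose the angles of Section~\ref{Snorm} so that $\psi'<\vartheta$ and $T$ has properties $\cP$ and $\cR$ at angle $\varphi_0$.

If $\cP=\cH$, then \eqref{up} shows that $\T_i$ has property $\cH$ at angle $2\psi$. If $\cP=\cB$, take $f(\lambda)=\lambda^{\ii\tau}$. Then $\tilde f(T)=T^{2\ii\tau}$ and $\|f\|_\infty=e^{2\psi|\tau|}$, so \eqref{up} gives $\|\T_i^{\ii\tau}\|\le Ce^{2\psi|\tau|}$. If $\cP=\cR$, let $\mu\notin S_{2\psi'}$ and $f_\mu(\lambda)=\mu/(\mu-\lambda)$. These functions are uniformly bounded on $S_{2\psi}$, and Lemma~\ref{Lcomp} gives
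\[
\mu(\mu-\T_i)^{-1}=-\Res\,\mu\mathbf F_{\mu-\nu}\,\Ext+N_{i,f_\mu}.
\]
This family is $\R$-bounded by \eqref{geom} and Lemmas~\ref{Lcomp} and~\ref{Lline}. In all three cases $-\A_i\in\cP(2\vartheta)$.

Conversely, let $-\A_i\in\cP(2\vartheta)$. By Proposition~\ref{Pnec}, \eqref{H} holds with $\theta<\vartheta$. Choose the angles and $\nu$ so that $\psi'<\vartheta$ and $\T_i$ has property $\cP$ at angle $2\alpha$. If $\cP=\cH$ or $\cP=\cB$, then \eqref{down} shows in the same way that $T$ has property $\cP$ at angle $\psi$. If $\cP=\cR$, let $\mu\notin S_{\psi'}$, $\mu\ne0$, and $f_\mu(\lambda)=\mu/(\mu-\sqrt\lambda)$. These functions belong to $\HH(S_{2\psi})$, are uniformly bounded, and satisfy
\[
\Big|f_\mu(\lambda)-\frac{|\mu|^2}{|\mu|^2+\lambda}\Big|\le C\min\Big(\frac{|\lambda|^{1/2}}{|\mu|},\frac{|\mu|}{|\lambda|^{1/2}}\Big),\qquad\lambda\in S_{2\psi}.
\]
By (R1), the operators $f_\mu(\T_i)$ form an $\R$-bounded set. By statement 3 of Lemma~\ref{Lcomp}, so do the operators $\tilde f_\mu(T)=\mu(\mu-T)^{-1}$. Hence $-A\in\cR(\vartheta)$.

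The last statement is the case $\cP=\cR$, $\vartheta=\pi/4$, since $\E$ is a UMD space.\qed

\subsection{Proof of Theorem \ref{Tsector}}

Let $\mu\in\sigma(-\overline{\A_i})$. By Theorem~\ref{Tspec}, there are $\zeta\in\sigma(-A)$ and a scalar function $u\ne0$ such that
\[
(-\partial^2+\zeta')(-\partial^2+\zeta)u=\mu u,\qquad\zeta'=\zeta+k,
\]
and $u$ satisfies (BCi) with $-\zeta$ in place of $A$. After complex conjugation if necessary, $\operatorname{Im}\zeta\ge0$. Then $\zeta$ and $\zeta'$ both lie in the cone $C_\theta=\{w\neq0:0\le\arg w\le\theta\}$. As $2\theta<\pi$, the cones $C_\theta$ and $C_{2\theta}$ are stable under addition. We claim that $\mu\in C_{2\theta}$.
\begin{itemize}
\item If $i=1$ or $i=3$, integration by parts gives
\[
\mu\|u\|_2^2=\|u''\|_2^2+(\zeta+\zeta')\|u'\|_2^2+\zeta\zeta'\|u\|_2^2\in C_{2\theta}.
\]
\item If $i=4$, either $u$ is constant and $\mu=\zeta\zeta'$, or $u'$ is an eigenfunction for (BC3) with the same eigenvalue.
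\item If $i=2$, the function $v=-u''+\zeta u$ vanishes at $a$ and $b$, and $-v''+\zeta'v=\mu u$. Since $u'$ vanishes at $a$ and $b$, we have $\gamma:=\int v\bar u=\|u'\|_2^2+\zeta\|u\|_2^2\in C_\theta$. In particular $v\ne0$. Therefore $\gamma':=\|v'\|_2^2+\zeta'\|v\|_2^2\in C_\theta$. As $\gamma'=\mu\int u\bar v=\mu\bar\gamma$, we get $\mu=\gamma\gamma'/|\gamma|^2\in C_{2\theta}$.
\end{itemize}
So $\sigma(-\overline{\A_i})\subset\overline{S_{2\theta}}\setminus\{0\}$. Outside any larger sector, the resolvent is bounded on bounded sets by continuity, and it is $O(1/|\mu|)$ at infinity by Theorem~\ref{Tspec} with $\alpha$ close to $\theta$. Thus $-\overline{\A_i}$ is invertible and in $\Sect(2\theta)$. If $\theta<\pi/4$, the spectral bound of $\overline{\A_i}$ is negative, and for an analytic semigroup it equals the growth bound.\qed

\section{Applications}\label{S5}

\subsection{Coefficients outside the earlier theory}

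\begin{enumerate}
\item \emph{No bounded imaginary powers.} Let $(e_n)$ be a conditional Schauder basis of a Hilbert space, and let $Te_n=2^ne_n$. Then $T$ is invertible and in $\Sect(0)$, but does not have bounded imaginary powers, see \cite{BC} and \cite[Section 9.1]{Ha}. For $A=-T$, Theorem~\ref{Tcalc} shows that $\A_i$ generates an analytic semigroup with maximal regularity, although $-\A_i\notin\cB(\pi)$.
\item \emph{No UMD property.} Let $A=\Delta$ in the nonreflexive Besov space $X=B^s_{1,p}(\RR^d)$, $0<s<1$. This is the real interpolation space with parameters $(s,p)$ between $L^1(\RR^d)$ and the domain of $\sqrt{1-\Delta}$. So $-\sqrt{1-\Delta}$ has maximal regularity in $X$, by the theorem of Da Prato and Grisvard \cite{DPG}. By Lemma~\ref{LER} and Theorem~\ref{Tgen}, $\A_i$ generates an analytic semigroup.
\item \emph{Condition \eqref{ER} is not redundant.} In $L^r(0,1)$, $2<r<\infty$, there is an invertible $T\in\Sect(0)$ such that $\{t(t+T)^{-1}:t>0\}$ is not $\R$-bounded \cite{KL,Fa}. For $A=-T$, the operator $\A_i$ is not closed, while its closure generates an analytic semigroup.
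\end{enumerate}

\subsection{The generalized diffusion equation}

Let $\mathcal O\subset\RR^{n-1}$ be a bounded open set, with no regularity assumption. Let $A$ be the generator of the Dirichlet heat semigroup in $X=L^r(\mathcal O)$, $1\le r<\infty$, and let $\mu_1>0$ be the first eigenvalue of $-A$. By the Gaussian bounds, $-A\in\Sect(0)$, its spectrum does not depend on $r$, and for $r>1$ it has property $\cH$ at every positive angle, see \cite[Chapters 6 and 7]{Ou}. Let $k>-\mu_1$. For each of the five boundary conditions, Theorems~\ref{Tcalc} and~\ref{Tsector} give the following.
\begin{enumerate}
\item For $p,r\in[1,\infty)$, $\overline{\A_i}$ generates an exponentially stable analytic semigroup of angle $\pi/2$ in $\E=L^p(a,b;L^r(\mathcal O))$. This includes $L^1((a,b)\times\mathcal O)$.
\item For $p,r\in(1,\infty)$, $-\A_i$ itself has a bounded $H^\infty$-calculus at every positive angle. Hence, for $1<q<\infty$ and $f\in L^q(0,+\infty;\E)$, the abstract form of \eqref{model},
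\[
v'(t)-\A_iv(t)=f(t),\quad t>0,\qquad v(0)=v_0,
\]
has a unique solution in $W^{1,q}(0,+\infty;\E)\cap L^q(0,+\infty;D(\A_i))$ if and only if $v_0$ belongs to the trace space $(D(\A_i),\E)_{1/q,q}$.
\end{enumerate}

\end{document}
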